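\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{standing}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ds}{D_{\Sigma}}
\newcommand{\ks}{k_{\mathrm{crit}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tL}{\tilde L}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\argmin}{argmin}

\title{The exact gain limit of gather-and-broadcast frequency control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

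\begin{abstract}
Gather-and-broadcast control integrates a weighted average of the bus frequencies and allocates the result among the generation units at least cost. D\"orfler and Grammatico proved that it is locally stabilizing when the costs are scaled copies of one function, matched to the measurement weights, and asked whether this assumption can be dropped. We show that it cannot: on every graph and for every gain, it is necessary for stability under all physical parameters. We then determine what replaces it. For the nonlinear differential-algebraic power system model with heterogeneous convex costs, we compute the exact worst-case limit on the integral gain in terms of four scalars, one of which measures the mismatch between participation factors and measurement weights. This result applies to almost every demand. For the remaining demands, such as those at which a unit reaches a capacity limit, we give explicit sufficient conditions that require no differentiability.
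\end{abstract}

\section{Introduction}

Secondary control has to remove the frequency deviation that droop control leaves behind, preferably at the least generation cost. The gather-and-broadcast architecture of D\"orfler and Grammatico \cite{DG} does so with a single integrator. An aggregator integrates a convex combination of frequency measurements and broadcasts the result as a price, to which each unit responds optimally. Single-area automatic generation control (AGC) is a special case.

The main theorem of \cite{DG} gives local asymptotic stability for every integral gain, provided that all units respond to the price in the same way, up to scale factors equal to the measurement weights. This excludes units with different cost curves, and it excludes AGC with one sensor and several generators. On the basis of simulations, the authors suggested that the assumption may be superfluous, and they left its removal as an open problem. They also asked for a treatment of costs that are not differentiable or not strictly convex. Later work admits general costs if the integrator is sufficiently slow \cite{SP-lowgain,SP-AGC}, but gives no threshold in terms of the grid data. We discuss these results in Section~\ref{subsec:review}.

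In this paper we answer the first question in the negative and compute the worst-case gain limit. Let $k$ be the integrator time constant, $\sigma$ the slope of the total supply curve, $\Ds$ the total damping, and $m$ the largest ratio of inertia to damping. Let $\delta$ be the distance between participation factors and measurement weights defined in \eqref{eq:delta} below. We prove that the closed loop is locally exponentially stable, whatever the size and topology of the network, if
\[
\delta\le 2 \qquad\text{and}\qquad k>\frac{2\sigma m}{\Ds}\Bigl(1-\sqrt{1-\delta^2/4}\Bigr).
\]
Neither condition can be relaxed. Below this value of $k$ there is an unstable two-bus system, and for $\delta>2$ there is an unstable three-bus system for every $k$ (Theorem~\ref{thm:sharp}). The setting of \cite{DG} is the endpoint $\delta=0$. A second result covers every mismatch and every demand, including corners of the supply curves, with explicit bounds that we do not claim to be exact (Theorem~\ref{thm:nonsmooth}). A third shows that the assumption of \cite{DG} characterizes unconditional stability (Theorem~\ref{thm:necessity}). Non-differentiable costs need no change in the controller. Costs with linear pieces need a reparametrization of the broadcast signal.

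Section~\ref{sec:problem} presents the model and the controller and reviews earlier work. Section~\ref{sec:stability} contains the three theorems and their proofs. Section~\ref{sec:example} works out a counterexample in numbers, and Section~\ref{sec:conclusion} lists what remains open.

\subsection*{Notation}
The vector $\one$ has all entries equal to one, and $\one_S$ is the indicator vector of a set $S$. A probability vector has nonnegative entries with unit sum. For a matrix $A$, we write $A^\top$, $A^{\mathsf H}$, $A^\dagger$ and $\adj A$ for the transpose, conjugate transpose, pseudoinverse and adjugate. The Euclidean norm is $|\cdot|$, and $\ii$ is the imaginary unit. The letter $K$ denotes positive constants whose value may change from line to line.

\section{Frequency control in power systems}\label{sec:problem}

\subsection{Power system model}

We use the model of \cite{DG}. The grid is a connected graph with buses $\mc V=\{1,\dots,N\}$ and lines $\mc E$. The effective susceptance $B_{ij}=B_{ji}$ is positive on lines and zero otherwise. The angles $\theta_i$ and the frequency deviations $\omega_i=\dot\theta_i$ obey
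\begin{equation}\label{eq:model}
M_i\ddot\theta_i+D_i\dot\theta_i=P_i+u_i-\sum\nolimits_{j}B_{ij}\sin(\theta_i-\theta_j),\qquad i\in\mc V,
\end{equation}
with constant injections $P_i$ and controlled injections $u_i$. The buses are generators ($i\in\mc G$, with $M_i,D_i>0$), frequency-responsive devices ($i\in\mc F$, with $M_i=0<D_i$), or passive ($i\in\mc P$, with $M_i=D_i=0$). We assume that $\mc A:=\mc G\cup\mc F$ is nonempty, and we set
\[
n:=|\mc A|,\qquad M:=\diag(M_i)_{i\in\mc A},\qquad D:=\diag(D_i)_{i\in\mc A},
\]
\[
\Ds:=\sum_{i\in\mc A}D_i,\qquad D_{\min}:=\min_{i\in\mc A}D_i,\qquad m:=\max_{i\in\mc A}\frac{M_i}{D_i}.
\]
The sum in \eqref{eq:model} is the $i$th entry of $\nabla U(\theta)$, where $U(\theta):=\sum_{\{i,j\}\in\mc E}B_{ij}(1-\cos(\theta_i-\theta_j))$.

\subsection{Economic dispatch}

The economic dispatch problem is
\begin{equation}\label{eq:dispatch}
\min_{u}\ \sum\nolimits_i J_i(u_i)\qquad\text{subject to}\qquad \one^\top(P+u)=0 .
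\end{equation}

\begin{standing}[Convexity]
Each $J_i:\R\to\R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, with bounded domain.
\end{standing}

The domain encodes the capacity limits, and an uncontrolled bus has domain $\{0\}$.

\begin{definition}[Allocation rule]
An \emph{allocation rule} is a locally Lipschitz map $\varphi$ from an open interval $\Lambda$ to $\R^N$, with nondecreasing components, such that each $\varphi(\lambda)$ minimizes $\sum_iJ_i(u_i)$ among the vectors $u$ with $\one^\top u=\one^\top\varphi(\lambda)$.
\end{definition}

The rule of \cite{DG} is the best response $\varphi_i(\lambda)=\argmin_v\,(J_i(v)-\lambda v)$. It is an allocation rule on any interval where it is single-valued and locally Lipschitz. This holds on all of $\R$ if the costs are strongly convex, differentiable or not. For costs with linear pieces the best response is set-valued. In that case one can parametrize the classical equal-incremental-cost dispatch \cite{WW} by total power instead of price.

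\begin{lemma}[Allocation for arbitrary convex costs]\label{lem:allocation}
On the interior $\Lambda$ of $\sum_i\operatorname{dom}J_i$ there is an allocation rule with $\one^\top\varphi(\lambda)=\lambda$.
\end{lemma}

\begin{proof}
For a price $\pi$, the minimizers of $J_i(v)-\pi v$ form an interval $[s_i^-(\pi),s_i^+(\pi)]$, and $s_i^+(\pi)\le s_i^-(\pi')$ whenever $\pi<\pi'$. For $\lambda\in\Lambda$, the dispatch problem with total $\lambda$ has a solution by compactness, and it has a Lagrange multiplier $\pi$ \cite[Theorem 28.2]{Rock}. Hence some $t\in[0,1]$ gives $u:=(1-t)s^-(\pi)+ts^+(\pi)$ the sum $\lambda$, and this $u$ is optimal.

Let $u,u'$ be obtained in this way from $\lambda\le\lambda'$, with multipliers $\pi,\pi'$. The two vectors are comparable componentwise, both if $\pi=\pi'$ and if $\pi\ne\pi'$. Comparing their sums gives $u\le u'$. Thus $\varphi(\lambda):=u$ is well defined and nondecreasing, and $\sum_i|u_i'-u_i|=\lambda'-\lambda$.
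\end{proof}

To implement this rule the aggregator must know the total supply curve, so that it can broadcast the pair $(\pi,t)$.

\subsection{Gather-and-broadcast control}

Given a probability vector $c=(C_i)_{i\in\mc V}$ of measurement weights, a time constant $k>0$ and an allocation rule $\varphi$, the controller is
\begin{equation}\label{eq:control}
k\dot\lambda=-c^\top\omega,\qquad u=\varphi(\lambda).
\end{equation}
The integral gain is $1/k$. In a solution of \eqref{eq:model}, \eqref{eq:control}, the signals $\theta$, $\omega_{\mc G}$ and $\lambda$ are locally absolutely continuous, and the equations hold almost everywhere. Initial conditions satisfy the algebraic equations. Stability is always meant modulo a common rotation of the angles.

\subsection{Review of the known stability results}\label{subsec:review}

\subsubsection*{Scaled costs}
Theorem 1 of \cite{DG} shows that an equilibrium with line angles below $\pi/2$ is locally asymptotically stable for every $k>0$, if all $C_i$ are positive and
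\begin{equation}\label{eq:scaled}
\varphi(\lambda)=c\,\varphi_0(\lambda)
\end{equation}
for a scalar, strictly increasing function $\varphi_0$.\footnote{Assumption 1 of \cite{DG} is written as $J_i=J(\cdot/C_i)$. The proof there uses \eqref{eq:scaled}, which corresponds to $J_i=C_iJ(\cdot/C_i)$, and we refer to this form. That proof also uses a twice continuously differentiable vector field, so $\varphi$ is locally Lipschitz there as well.} The proof uses an incremental energy function in the spirit of \cite{TBD}. Under \eqref{eq:scaled}, sensing and actuation are collocated, a well-known source of robustness in flexible structures \cite{PL}.

\subsubsection*{Slow integral action}
Simpson-Porco \cite{SP-lowgain} proved a general low-gain theorem for smooth, exponentially stable plants and applied it to nonlinear frequency control. The same approach gives stability of multi-area AGC \cite{SP-AGC,SPM} and of distributed averaging control \cite{SP-DAPI}; see the recent tutorial \cite{tutorial}. These are the closest results for heterogeneous costs that we know of. They allow much more general plants than \eqref{eq:model}. However, their gain thresholds come from singular perturbation arguments and depend on a converse Lyapunov function of the particular plant. They do not decide whether a threshold is needed for \eqref{eq:model}.

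\subsubsection*{Network-independent conditions}
Pates and Mallada \cite{PM} give stability tests that hold for any interconnection, for controllers acting locally at a bus or area. The controller \eqref{eq:control} is not of this type, since it adds a dense rank-one term to the stiffness matrix. When this term is not symmetric, it is a nonconservative positional force. Such forces are a classical cause of instability in mechanics \cite{KM}, and this is the mechanism behind our counterexamples.

\section{Closed-loop stability analysis}\label{sec:stability}

\subsection{Closed-loop equilibria}

An equilibrium $(\theta^*,\lambda^*)$ has $\omega=0$ and $\nabla U(\theta^*)=P+\varphi(\lambda^*)$. Summing the entries shows that $\varphi(\lambda^*)$ solves \eqref{eq:dispatch}, as in \cite{DG}. We call the equilibrium \emph{secure} if $|\theta_i^*-\theta_j^*|<\pi/2$ on every line. Then $L:=\nabla^2U(\theta^*)$ is the Laplacian of a connected graph with positive weights.

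We eliminate the passive buses by Kron reduction \cite{DB}. List the buses in $\mc A$ first and put
\[
T:=\begin{bmatrix}I\\-L_{\mc P\mc P}^{-1}L_{\mc P\mc A}\end{bmatrix},\qquad
Q:=\begin{bmatrix}0&0\\0&L_{\mc P\mc P}^{-1}\end{bmatrix},\qquad
\tL:=T^\top LT,
\]
with $T=I$ and $Q=0$ if $\mc P$ is empty. The block $L_{\mc P\mc P}$ is a nonsingular M-matrix, so $T$ and $Q$ have nonnegative entries. Moreover,
\[
T\one=\one,\qquad T^\top L=[\,\tL\ \ 0\,],\qquad T^\top LQ=0,\qquad QLQ=Q,
\]
and $\tL$ is positive semidefinite with kernel spanned by $\one$. In particular, $\tc:=T^\top c$ is a probability vector.

We call the equilibrium \emph{regular} if $\varphi$ is differentiable at $\lambda^*$ and $\sigma:=\one^\top\varphi'(\lambda^*)>0$. Its \emph{participation factors} are $b:=\varphi'(\lambda^*)/\sigma$. With $\tb:=T^\top b$, its \emph{mismatch} $\delta\ge0$ is given by
\begin{equation}\label{eq:delta}
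\delta^2:=\Ds\sum_{i\in\mc A}\frac{(\tb_i-\tc_i)^2}{D_i}.
\end{equation}
If the passive buses are neither controlled nor measured, then $\tb$ and $\tc$ are the restrictions of $b$ and $c$, and $\delta$ does not involve the lines.

Equilibria are regular for almost every total demand $-\one^\top P$. Indeed, the nondecreasing, locally Lipschitz function $\one^\top\varphi$ maps a measurable set $S$ onto a set of measure at most $\int_S\one^\top\varphi'$. This integral vanishes when $S$ is the set of non-regular values of $\lambda$.

The next lemma reduces the closed loop to an ordinary differential equation without assuming regularity. Define
\[
\Delta(\ell):=\varphi(\lambda^*+\ell)-\varphi(\lambda^*),\qquad h(\ell):=\ell+k^{-1}c^\top Q\Delta(\ell).
\]
Since $c^\top Q\Delta$ is nondecreasing, $h$ has a nondecreasing $1$-Lipschitz inverse near $0$. Put
\[
v(y):=T^\top\Delta(h^{-1}(y)),\qquad \psi(y):=\one^\top v(y)=\one^\top\Delta(h^{-1}(y)).
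\]

\begin{lemma}[Reduced dynamics]\label{lem:reduction}
Near a secure equilibrium, the closed loop is equivalent, modulo rotation, to the system
\begin{equation}\label{eq:reduced}
M\ddot z+D\dot z+\tL z=v(y)+\rho(z),\qquad y=-\tc^\top z/k,
\end{equation}
with $z=(\theta-\theta^*)_{\mc A}$ and state $(z,\dot z_{\mc G})$. The deviations $\theta-\theta^*$ and $\lambda-\lambda^*$ are Lipschitz functions of $z$ that vanish at $0$. The map $\rho$ is Lipschitz, and
\begin{equation}\label{eq:remainder}
|\rho(z)|+(\theta-\theta^*)^\top L(\theta-\theta^*)+|u-\varphi(\lambda^*)|^2\le K\bigl(z^\top\tL z+\psi(y)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $k\lambda+c^\top\theta$ is conserved, and $c^\top\one=1$. Given a nearby initial condition, we may therefore rotate $\theta^*$ by a small angle so that $x:=\theta-\theta^*$ and $\ell:=\lambda-\lambda^*$ satisfy $k\ell=-c^\top x$. The equations for $x$ do not depend on this rotation.

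Let $r(x):=Lx-\nabla U(\theta^*+x)+\nabla U(\theta^*)$. Then $r(0)=0$ and $r'(0)=0$. Taylor's formula for the sine gives $|r(x)|\le Kx^\top Lx$. The equations at the passive buses read
\begin{equation}\label{eq:algebraic}
x=Tz+Q\bigl(\Delta(\ell)+r(x)\bigr).
\end{equation}
Given \eqref{eq:algebraic}, the relation $k\ell=-c^\top x$ is equivalent to
\[
\ell=h^{-1}\bigl(y-k^{-1}c^\top Qr(x)\bigr).
\]
After substituting this expression, the right-hand side of \eqref{eq:algebraic} is Lipschitz in $z$ and, since $r'(0)=0$, a contraction in $x$ near $0$. Hence $x$ and $\ell$ are uniquely determined Lipschitz functions of $z$. Multiplying the vector form of \eqref{eq:model} by $T^\top$ gives \eqref{eq:reduced} with
\[
\rho:=T^\top\bigl(\Delta(\ell)-\Delta(h^{-1}(y))+r(x)\bigr).
\]
Conversely, \eqref{eq:reduced} and \eqref{eq:algebraic} imply \eqref{eq:model}.

The entries of $\Delta$ have a common sign, so $|\Delta(h^{-1}(y))|\le|\psi(y)|$. Thus $|\rho|\le K|r|$ and $|\Delta(\ell)|\le|\psi(y)|+K|r|$. By \eqref{eq:algebraic},
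\[
|r|\le Kx^\top Lx=K\bigl(z^\top\tL z+(\Delta(\ell)+r)^\top Q(\Delta(\ell)+r)\bigr)\le K\bigl(z^\top\tL z+\psi(y)^2+|r|^2\bigr).
\]
For small $x$ the term $|r|^2$ is absorbed on the left, and \eqref{eq:remainder} follows.
\end{proof}

At a regular equilibrium, $\rho(z)=O(|z|^2)$ and \eqref{eq:reduced} has the linearization
\begin{equation}\label{eq:linear}
M\ddot z+D\dot z+(\tL+g\,\tb\tc^\top)z=0,\qquad g:=\frac{\sigma}{k+\sigma c^\top Qb}\in\Bigl(0,\frac{\sigma}{k}\Bigr].
\end{equation}
Lyapunov's indirect method needs differentiability only at the equilibrium \cite[Chapter 13]{CL}. So the equilibrium is locally exponentially stable if all characteristic roots of \eqref{eq:linear} have negative real part. It is unstable if one of them has positive real part.

\subsection{The optimal gain bound}

Define
\[
\ks:=\begin{cases}\dfrac{2\sigma m}{\Ds}\Bigl(1-\sqrt{1-\delta^2/4}\Bigr)&\text{if }0\le\delta\le2,\\[1ex]+\infty&\text{if }\delta>2.\end{cases}
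\]

\begin{theorem}[Exact worst-case gain limit]\label{thm:sharp}
Let $\sigma,\Ds>0$ and $m,\delta\ge0$.
\begin{enumerate}
\item[(i)] If $k>\ks$, then every secure regular equilibrium with these four parameters, of any system \eqref{eq:model}, \eqref{eq:control}, is locally exponentially stable.
\item[(ii)] If $0<k<\ks$, then there is a system with at most three buses, and with quadratic costs at its controlled buses, that has an unstable secure regular equilibrium with these four parameters.
\end{enumerate}
\end{theorem}

The proof of (i) rests on writing the loop transfer function as the difference of two collocated ones. The free parameter $\alpha$ below will be used in Corollary~\ref{cor:droop}.

\begin{lemma}[Location of the roots]\label{lem:hurwitz}
For $\alpha>0$, let
\[
p:=\tfrac12(\alpha\tb+\tc/\alpha),\qquad f:=\tfrac12(\alpha\tb-\tc/\alpha),\qquad w:=\frac{(\one^\top p)^2}{\Ds},\qquad q:=f^\top D^{-1}f .
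\]
If $q\le w$, $g>0$ and
\begin{equation}\label{eq:gainbound}
1/g>2m\bigl(w-\sqrt{w(w-q)}\bigr),
\end{equation}
then all characteristic roots of \eqref{eq:linear} have negative real part.
\end{lemma}

\begin{proof}
Let $Z(s):=s^2M+sD+\tL$ and $\Pi_g(s):=\det(Z(s)+g\tb\tc^\top)$. The degree and the leading coefficient of $\Pi_g$ do not depend on $g$, so its roots vary continuously.

If $Z(s)\xi=0$ with $\xi\neq0$, then
\[
s^2\xi^{\mathsf H}M\xi+s\,\xi^{\mathsf H}D\xi+\xi^{\mathsf H}\tL\xi=0,
\]
so $\re s<0$ or $s=0$. Since $\adj\tL=\tau\one\one^\top$ with $\tau>0$, we have $\Pi_g(0)=\tau g$ and $\Pi_0'(0)=\tau\Ds$. Hence the root at the origin is simple for $g=0$, moves left for small $g>0$, and does not return. Condition \eqref{eq:gainbound} persists when $g$ decreases. It therefore suffices to show that $\Pi_g(\ii\nu)=0$, with $g,\nu>0$, contradicts \eqref{eq:gainbound}.

The matrix $Z:=Z(\ii\nu)$ is invertible and symmetric. Put $G_a:=a^\top Z^{-1}a$ for a real vector $a$. Because $\alpha\tb=p+f$ and $\tc/\alpha=p-f$, the equation $\Pi_g(\ii\nu)=0$ becomes
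\begin{equation}\label{eq:crossing}
1/g=-\tc^\top Z^{-1}\tb=G_f-G_p .
\end{equation}
With $\xi_a:=Z^{-1}a$ we have
\begin{equation}\label{eq:colloc}
G_a=(Z\xi_a)^{\mathsf H}\xi_a=\xi_a^{\mathsf H}(\tL-\nu^2M)\xi_a-\ii\nu\,\xi_a^{\mathsf H}D\xi_a .
\end{equation}
The imaginary part of \eqref{eq:crossing} shows that
\[
H:=\nu^2\xi_p^{\mathsf H}D\xi_p=\nu^2\xi_f^{\mathsf H}D\xi_f ,
\]
and $H>0$ because $p\ne0$. We make three estimates.

First, \eqref{eq:colloc} and $M\preceq mD$ give $-\re G_p\le mH$.

Second, the Cauchy--Schwarz inequality gives $|G_f|^2=|f^\top\xi_f|^2\le qH/\nu^2$, while $\im G_f=-H/\nu$. Hence
\[
H\le q\qquad\text{and}\qquad(\re G_f)^2\le H(q-H)/\nu^2 .
\]

Third, $\one^\top\tL=0$ gives $\one^\top p=\one^\top Z\xi_p=\sum_i(\ii\nu D_i-\nu^2M_i)(\xi_p)_i$. By Cauchy--Schwarz, $(\one^\top p)^2\le(1+m^2\nu^2)\Ds H$, that is,
\[
w-H\le m^2\nu^2H .
\]

If $q=w$, the last two estimates yield $|\re G_f|\le mH$. Then $1/g\le2mH\le2mw$, contrary to \eqref{eq:gainbound}.

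If $q<w$, define $t\in[0,1)$ by $t^2=(q-H)/(w-H)$. The same estimates yield $|\re G_f|\le tmH$, so $1/g\le mH(1+t)$. Since $H(1-t^2)=q-t^2w$,
\[
H(1+t)=\frac{q-t^2w}{1-t}=2w-\frac{w-q}{1-t}-w(1-t)\le2w-2\sqrt{w(w-q)} ,
\]
which again contradicts \eqref{eq:gainbound}.
\end{proof}

\begin{lemma}[An instability test]\label{lem:flutter}
Suppose that $\mc P$ is empty and $M=mD$. If $A:=D^{-1}(L+g\,bc^\top)$ has an eigenvalue $\mu$ with $m(\im\mu)^2>\re\mu$, then \eqref{eq:linear} has a characteristic root with positive real part.
\end{lemma}

\begin{proof}
Every solution of $ms^2+s+\mu=0$ is a characteristic root. The case $m=0$ is immediate. For $m>0$, let $\zeta:=1-4m\mu$. Then
\[
|\zeta|^2=(1+4m\re\mu)^2+16m\bigl(m(\im\mu)^2-\re\mu\bigr)>(1+4m\re\mu)^2 .
\]
So the principal square root satisfies $2(\re\sqrt\zeta)^2=|\zeta|+\re\zeta>2$. Thus the root $s=(\sqrt\zeta-1)/(2m)$ has positive real part.
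\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Here $\delta\le2$. Take $\alpha=1$ in Lemma~\ref{lem:hurwitz}, so that $w=1/\Ds$ and $q=\delta^2/(4\Ds)\le w$. The right-hand side of \eqref{eq:gainbound} equals $\ks/\sigma$, and $1/g\ge k/\sigma$ by \eqref{eq:linear}.

(ii) We use no passive buses, $M=mD$, $P=0$, and $\varphi(\lambda)=\sigma b\lambda$ near $0$. This is the best response for the costs $J_i(u_i)=u_i^2/(2\sigma b_i)$ on $[-1,1]$, where bus $i$ is uncontrolled if $b_i=0$. The equilibrium is $\theta^*=0$, $\lambda^*=0$, and $g=\sigma/k$.

\emph{Case $\delta\le2$.} Since $0<k<\ks$, we have $m>0$. Take two buses joined by a line of susceptance $B$, with
\[
D_1=D_2=\frac{\Ds}{2},\qquad b=\frac14\begin{bmatrix}2+\delta\\2-\delta\end{bmatrix},\qquad c=\frac14\begin{bmatrix}2-\delta\\2+\delta\end{bmatrix}.
\]
The mismatch is $\delta$. Put
\[
a:=\frac{g}{\Ds},\qquad \beta:=1-\frac{\delta^2}{4},\qquad X:=a-\frac1{2m}.
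\]
The inequality $k<\ks$ is equivalent to $X>a\sqrt\beta$. Hence $\mu_0:=2X-a\beta$ is positive, and we choose $B=\Ds\mu_0/4$. The matrix $A$ then has trace $\mu_0+a\beta=2X$ and determinant $a\mu_0$. Its eigenvalues are $X\pm\ii Y$ with $Y^2=a\mu_0-X^2$, and
\[
mY^2-X=m(2aX-a^2\beta-X^2)-X=m(X^2-a^2\beta)>0 .
\]
In particular $Y$ is real, and Lemma~\ref{lem:flutter} applies.

\emph{Case $\delta>2$.} Take the path $1$--$2$--$3$ with both susceptances equal to $B$, and
\[
D_1=D_3=\frac{2\Ds}{\delta^2},\qquad D_2=\Ds\Bigl(1-\frac4{\delta^2}\Bigr),\qquad b=\one_{\{1\}},\qquad c=\one_{\{3\}} .
\]
The mismatch is again $\delta$. Write $L=BL_0$. The $(3,1)$ entry of $\adj(yD+L)$ is $B^2$, so
\begin{equation}\label{eq:path}
\det(yD+L+g\,bc^\top)=\det(yD+BL_0)+gB^2 .
\end{equation}
Substitute $y=B^{2/3}\eta$ and divide by $B^2$. As $B\to0$, the resulting cubic tends to $D_1D_2D_3\eta^3+g$, which has roots with positive real part. So, for small $B$, the matrix $A$ has an eigenvalue $\mu=-y$ with negative real part, and Lemma~\ref{lem:flutter} applies.
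\end{proof}

Theorem~\ref{thm:sharp} describes the worst case among all weights with a given mismatch. A designer who is free to choose the weights can always obtain a finite bound, without knowing the lines or the individual costs.

\begin{corollary}[Droop-weighted measurements]\label{cor:droop}
Let $C_i=D_i/\Ds$ for all $i$. A secure regular equilibrium, with any mismatch, is locally exponentially stable if $k>\sigma m\delta^2/(2\Ds)$. This holds in particular if $k>\sigma m/(2D_{\min})$.
\end{corollary}

\begin{proof}
For $\delta\le2$ we have $\ks\le\sigma m\delta^2/(2\Ds)$. For $\delta>2$, take $\alpha=2/\delta$ in Lemma~\ref{lem:hurwitz}. Here $\tc=D\one/\Ds$, so $\tc^\top D^{-1}(\tb-\tc)=0$ and
\[
4\Ds q=(\alpha-1/\alpha)^2+\alpha^2\delta^2=(\alpha+1/\alpha)^2=4\Ds w .
\]
Since $\alpha+1/\alpha\le\delta$, the right-hand side of \eqref{eq:gainbound} is $2mw\le m\delta^2/(2\Ds)$. Finally, $\delta^2/\Ds=\tb^\top D^{-1}\tb-1/\Ds\le1/D_{\min}$.
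\end{proof}

\subsection{Stability without differentiability}

We now consider any secure equilibrium. Let $I$ be an open interval containing $\lambda^*$ on which $\one^\top\varphi$ has a Lipschitz constant $\bar\sigma>0$. For $\lambda\in I$ with $\varphi(\lambda)\ne\varphi(\lambda^*)$, define the secant mismatch
\[
e(\lambda):=T^\top\biggl(\frac{\varphi(\lambda)-\varphi(\lambda^*)}{\one^\top(\varphi(\lambda)-\varphi(\lambda^*))}-c\biggr),
\]
and set $e(\lambda):=0$ at the other points of $I$. Note that $\one^\top e=0$. Define $\bar\delta,R,\chi\ge0$ by
\[
\bar\delta^2:=\sup_{I}\Ds\,e^\top D^{-1}e,\qquad R:=\sup_I e^\top\tL^\dagger e,\qquad \chi^2:=\Ds\,\tc^\top D^{-1}\tc .
\]
By Cauchy--Schwarz, $\chi\ge1$.

\begin{theorem}[Arbitrary convex costs and demands]\label{thm:nonsmooth}
Suppose that one of the following conditions holds:
\[
\textup{(a)}\quad k>\bar\sigma\Bigl(\frac{m\bar\delta^2}{\Ds}+\frac R4\Bigr);
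\qquad\qquad
\textup{(b)}\quad \bar\delta<2\ \text{ and }\ k>\frac{\bar\sigma m\chi\,\bar\delta^2}{\Ds(1-\bar\delta^2/4)} .
\]
Then the equilibrium is stable. Along every solution that starts sufficiently close to it, the frequencies tend to zero, the angle differences tend to those of $\theta^*$, and $u$ tends to the optimal dispatch $\varphi(\lambda^*)$. If $\varphi(\lambda)\ne\varphi(\lambda^*)$ for all $\lambda\ne\lambda^*$, the equilibrium is locally asymptotically stable.
\end{theorem}

\begin{proof}
We work with \eqref{eq:reduced} and write $\omega=\dot z\in\R^n$ in this proof. The function $\psi$ is nondecreasing and $\bar\sigma$-Lipschitz, with $\psi(0)=0$. With $\Psi(y):=\int_0^y\psi$, it follows that
\[
y\psi\ge\psi^2/\bar\sigma,\qquad \psi^2\le2\bar\sigma\Psi .
\]
Moreover $v(y)=\psi(y)(\tc+e)$, where $e$ is evaluated at $\lambda^*+h^{-1}(y)$.

For constants $\varepsilon>0$ and $\gamma\ge0$, consider $V:=E+\varepsilon W-\gamma F$, where
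\[
E:=\tfrac12\omega^\top M\omega+\tfrac12z^\top\tL z+k\Psi(y),\qquad
W:=\tfrac12z^\top Dz+z^\top M\omega,\qquad
F:=\psi(y)\,\one^\top M\omega .
\]
Here $E$ is the energy function of \cite{DG} for the linearized flows, and $W$ is a standard cross term (compare \cite{WDM}). The function $V$ is locally Lipschitz in the state $(z,\omega_{\mc G})$.

\emph{Step 1: the derivative of $V$.} Almost everywhere along solutions,
\begin{align*}
\dot E&=-\omega^\top D\omega+\psi\,e^\top\omega+\omega^\top\rho,\\
\dot W&=\omega^\top M\omega-z^\top\tL z-ky\psi+\psi\,e^\top z+z^\top\rho,\\
\dot F&=\dot\psi\,\one^\top M\omega+\psi^2-\psi\,\one^\top D\omega+\psi\,\one^\top\rho .
\end{align*}
Put
\[
a_1:=(\omega^\top D\omega)^{1/2},\qquad a_2:=(z^\top\tL z)^{1/2},\qquad a_3:=|\psi|,\qquad S:=a_1^2+a_2^2+a_3^2,
\]
and let $\kappa:=\bar\sigma m\chi/k$. We have $|\dot\psi|\le\bar\sigma|\tc^\top\omega|/k$, $\one^\top e=0$ and $M\preceq mD$. Cauchy--Schwarz therefore gives
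\[
|\dot\psi\,\one^\top M\omega|\le\kappa a_1^2,\qquad
|(e+\gamma D\one)^\top\omega|\le\Bigl(\frac{\bar\delta^2}{\Ds}+\gamma^2\Ds\Bigr)^{1/2}a_1,\qquad
|e^\top z|\le\sqrt R\,a_2 .
\]
By \eqref{eq:remainder}, the terms containing $\rho$ are bounded by $K(|z|+|\omega|)S$. They are thus $o(S)$ as the state tends to zero. With $\Gamma:=1-\varepsilon m-\gamma\kappa$, we obtain
\[
\dot V\le-\Gamma a_1^2-\varepsilon a_2^2-\Bigl(\gamma+\frac{\varepsilon k}{\bar\sigma}\Bigr)a_3^2+\Bigl(\frac{\bar\delta^2}{\Ds}+\gamma^2\Ds\Bigr)^{1/2}a_1a_3+\varepsilon\sqrt R\,a_2a_3+o(S).
\]
The quadratic form in $(a_1,a_2,a_3)$ is negative definite if
\begin{equation}\label{eq:negdef}
\Gamma>0\qquad\text{and}\qquad \frac{\bar\delta^2/\Ds+\gamma^2\Ds}{4\Gamma}+\frac{\varepsilon R}{4}<\gamma+\frac{\varepsilon k}{\bar\sigma}.
\end{equation}

\emph{Step 2: the choice of constants.} Under (a), pick $m'>m$ for which (a) still holds, and take $\gamma=0$ and $\varepsilon=1/(2m')$. Then $\Gamma>1/2$, and \eqref{eq:negdef} follows from (a) with $m'$ in place of $m$.

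Under (b), take $\gamma=2/(\Ds+4\kappa)$. For $\varepsilon=0$ we have $\Gamma>0$, and the second inequality in \eqref{eq:negdef} reads
\[
\frac{\bar\delta^2}{\Ds}<4\gamma-\gamma^2(\Ds+4\kappa)=\frac{4}{\Ds+4\kappa}.
\]
This is equivalent to (b). Hence \eqref{eq:negdef} holds for some small $\varepsilon>0$ with $\varepsilon m<1/4$.

\emph{Step 3: positivity of $V$.} We have
\[
\varepsilon|z^\top M\omega|\le\tfrac12\sqrt{\varepsilon m}\,\bigl(\varepsilon z^\top Dz+\omega^\top M\omega\bigr).
\]
Under (a), $\gamma=0$ and $\varepsilon m<1/2$, so $V$ is positive definite in $(z,\omega_{\mc G})$. Under (b), we also use $(\one^\top M\omega)^2\le m\Ds\,\omega^\top M\omega$ and $\chi\ge1$ to get
\[
\gamma|F|\le\gamma\sqrt{\kappa\Ds}\,\bigl(k\Psi+\tfrac12\omega^\top M\omega\bigr)\le\tfrac12\bigl(k\Psi+\tfrac12\omega^\top M\omega\bigr).
\]
Since $\sqrt{\varepsilon m}<1/2$, the function $V$ is again positive definite.

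\emph{Step 4: convergence.} Near the origin, $\dot V\le-S/K$. So the origin is stable, and $S$ is integrable along nearby solutions. As $S$ is also Lipschitz in time, it tends to zero. By \eqref{eq:remainder}, the angle differences and $u$ converge as claimed. The passive angles are Lipschitz functions of $z$, so their frequencies are bounded almost everywhere by $K|\dot z|$, which tends to zero. Under the last hypothesis of the theorem, $\varphi(\lambda)\to\varphi(\lambda^*)$ forces $\lambda\to\lambda^*$.
\end{proof}

Under \eqref{eq:scaled} we have $\bar\delta=R=0$, so every $k>0$ is admissible. This recovers the theorem of \cite{DG} and extends it to corners, exact dead-bands and saturation. If $m=0$ and $\bar\delta<2$, every $k>0$ is admissible as well. By Theorem~\ref{thm:sharp}(ii), the constant $2$ in (b) cannot be increased.

\begin{remark}[One gain for all costs and all weights]
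Each $e(\lambda)$ is a convex combination of the vectors $\one_{\{i\}}-\one_{\{j\}}$ with $i,j\in\mc A$. Hence $\bar\delta^2/\Ds\le2/D_{\min}$, and $R$ is at most the largest effective resistance $R_{\max}$ of $\tL$. So (a) holds whenever
\[
k>\bar\sigma\Bigl(\frac{2m}{D_{\min}}+\frac{R_{\max}}4\Bigr).
\]
This includes AGC with a single sensor. For the rule of Lemma~\ref{lem:allocation} we have $\bar\sigma=1$, and the bound does not depend on the costs at all.
\end{remark}

\begin{remark}[Both terms in (a) are needed]\label{rem:constants}
In the two-bus example, $\mu_0\ge a\beta$ and $a\ge2/(m\delta^2)$. So $R=\delta^2/(\Ds\mu_0)$ is $O(\delta^4)$ as $\delta\to0$, whereas $\ks\ge\sigma m\delta^2/(4\Ds)$. The first term in (a) therefore cannot be divided by more than $4$. For the three-bus path with $m=0$ and $D=I$, the polynomial \eqref{eq:path} is $y^3+4By^2+3B^2y+gB^2$. By the Routh--Hurwitz test, the equilibrium is unstable for $k<\sigma/(12B)=\sigma R/24$. So the second term cannot be divided by more than $6$.
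\end{remark}

\subsection{Necessity of scaled costs}

Theorem~\ref{thm:sharp}(ii) already disproves stability for general costs. The last result shows that the failure occurs for every graph, every gain and every violation of \eqref{eq:scaled} other than a constant shift.

\begin{theorem}[Unconditional stability]\label{thm:necessity}
Fix a connected graph with $N\ge2$, weights $c$, a time constant $k>0$, and an allocation rule $\varphi$ with $\one^\top\varphi$ strictly increasing. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every choice of bus types and of the parameters $B_{ij},M_i,D_i,P_i$, every secure equilibrium is locally asymptotically stable.
\item[(ii)] There are a vector $\bar u$ and a scalar function $\varphi_0$ such that $\varphi=\bar u+c\,\varphi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, then $e\equiv0$, and Theorem~\ref{thm:nonsmooth}(a) gives (i).

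Suppose that (ii) fails. The locally Lipschitz map $\varphi-c\,\one^\top\varphi$ is then not constant. So at some $\lambda^*$ the derivative $\varphi'(\lambda^*)$ exists and equals $\sigma b$, with $\sigma>0$ and $b\ne c$. Let all buses be generators and let $P=-\varphi(\lambda^*)$. Then $(0,\lambda^*)$ is a secure regular equilibrium, and $g=\sigma/k$.

Choose a rooted spanning tree. If $b$ and $c$ had the same sum over the subtree at every bus, then subtracting the subtrees of its children would give $b=c$. Hence $\mc V$ splits into two connected sets $S_1,S_2$ such that $\hat b_i:=\one_{S_i}^\top b$ and $\hat c_i:=\one_{S_i}^\top c$ satisfy
\[
\hat b_1\hat c_2-\hat b_2\hat c_1=\hat b_1-\hat c_1\ne0 .
\]
Give the lines between $S_1$ and $S_2$ fixed positive susceptances with total
\[
B:=\tfrac g2(\hat b_1\hat c_2+\hat b_2\hat c_1)>0,
\]
and give all other lines the susceptance $\tau$. With $\Xi:=[\one_{S_1}\ \one_{S_2}]$ we get
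\[
\Xi^\top(L+g\,bc^\top)\Xi=\begin{bmatrix}K_1&K_0\\-K_0&K_2\end{bmatrix},\qquad K_i:=B+g\hat b_i\hat c_i>0\quad(i=1,2),
\]
where $K_0:=g(\hat b_1-\hat c_1)/2\ne0$. Choose positive inertias with total $K_i$ on $S_i$.

Complete the columns of $\Xi$ to a basis. After the corresponding congruence, the lines inside $S_1$ and $S_2$ contribute the block matrix $\diag(0,\tau L_1)$ with $L_1\succ0$. So, as $\tau\to\infty$, the polynomial
\[
\mu\mapsto\tau^{2-N}\det(L+g\,bc^\top-\mu M)
\]
converges coefficientwise to a nonzero multiple of $K_1K_2(1-\mu)^2+K_0^2$. This limit has nonreal roots. By Hurwitz's theorem on the zeros of limits, $M^{-1}(L+g\,bc^\top)$ has a nonreal eigenvalue $\mu$ for some large $\tau$.

Finally set $D=M/m$. Then $A$ has the eigenvalue $m\mu$, which satisfies the condition of Lemma~\ref{lem:flutter} for large $m$. The equilibrium is unstable, so (i) fails.
\end{proof}

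\section{Numerical example}\label{sec:example}

Consider two identical generators with $M_i=5$, $D_i=1$ and $P_i=0$. Let the costs be $J_1(u)=u^2/1.8$ and $J_2(u)=u^2/0.2$ on $[-1,1]$, and let the weights be $c=(0.1,0.9)^\top$. At the equilibrium $\theta^*=0$, $\lambda^*=0$ we have
\[
\sigma=1,\qquad b=(0.9,0.1)^\top,\qquad \delta=1.6,\qquad \ks=2 .
\]
By Theorem~\ref{thm:sharp}(i), every $k>2$ is stabilizing, whatever the susceptance of the line.

For $k=1$, the construction in the proof of Theorem~\ref{thm:sharp}(ii) gives $B_{12}=0.31$ and
\[
A=\begin{bmatrix}0.4&0.5\\-0.3&0.4\end{bmatrix},\qquad \Pi_1(s)=25s^4+10s^3+5s^2+0.8s+0.31 .
\]
The third Hurwitz determinant is $10\cdot5\cdot0.8-25\cdot0.8^2-10^2\cdot0.31=-7$, and the unstable roots are approximately $0.031\pm0.295\,\ii$. Thus the closed loop can be unstable with quadratic costs, positive weights and an unloaded line.

\section{Conclusion and outlook}\label{sec:conclusion}

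\textit{Summary}: The scaled-cost assumption of \cite{DG} is, up to a constant shift, exactly the condition under which gather-and-broadcast control is stable for all physical parameters. Without it, the worst-case limit on the integrator time constant at regular equilibria is $\ks$, which is finite precisely when $\delta\le2$. Explicit sufficient conditions cover all convex costs, all measurement weights and all secure equilibria.

\textit{Open problem}: We have not determined the exact threshold at non-regular equilibria, which occur for a null set of demands. There the sufficient conditions of Theorem~\ref{thm:nonsmooth} leave a gap to the lower bound $\ks$; see Remark~\ref{rem:constants}. We also leave undecided the borderline case $k=\ks$.

\textit{Outlook}: The model \eqref{eq:model} omits turbine-governor dynamics, line losses and communication delays. The low-gain theory of \cite{SP-lowgain} shows that stability persists for much richer plants, and it would be useful to have equally explicit gain limits for them.

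\end{document}
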